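\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ird}{\mathrm{Irr}_{d,n}(\CC)}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}

\title[Homotopy groups of the space of irreducible polynomials]{Homotopy groups of the space of complex irreducible polynomials beyond the stable range}
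\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen proved that the space of complex irreducible polynomials of degree $d$ in $n$ variables, up to scalars, has the homology of $\CC P^\infty$ in a stable range. We show that for $n\ge3$, with two possible exceptions, the homotopy fibre of its map to $\CC P^\infty$ is an iterated suspension, and we compute all of its rational homotopy groups for every $n\ge3$ and every $d$. For $n=2$ the fibre is never a suspension. For every $n\ge2$, the integral homotopy groups just above the stable range are eventually periodic in $d$.
\end{abstract}

\maketitle

\section{Introduction}

Almost every polynomial in two or more variables is irreducible. Carlitz \cite{Ca} made this precise over finite fields, Hyde \cite{Hy} studied the count as the number of variables grows, and Chen \cite{Ch} found topological counterparts of both results. Throughout the paper $d,n\ge2$. Let $U_{d,n}$ be the space of irreducible complex polynomials of degree $d$ in $n$ variables, and put
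$$\ird:=U_{d,n}/\CC^\times,\qquad m_d:=\binom{d+n}{n}-1,\qquad c_d:=\binom{d+n-1}{n-1}-n.$$
Theorem 1.1 of \cite{Ch} states that
\begin{equation}\label{chen}
H_i(\ird;\ZZ)\cong H_i(\CC P^\infty;\ZZ)\qquad\text{for } i\le 2c_d-2.
\end{equation}
There is a fibre sequence $U_{d,n}\to\ird\to\CC P^\infty$, and (\ref{chen}) reflects the fact that the fibre is $(2c_d-2)$-connected. Thus $U_{d,n}$ measures the failure of stability. It has the same homotopy groups as $\ird$ in degrees $\ge3$.

\begin{question}
What is the homotopy type of the fibre $U_{d,n}$?
\end{question}
\begin{question}
What are the homotopy groups of $\ird$ above the stable range?
\end{question}

\begin{thm}\label{type}
\textup{(a)} Suppose that $n\ge4$, or that $n=3$ and $d\ge4$. Then $U_{d,n}\simeq\Sigma^{2\kappa}Y$ for a connected finite complex $Y$, where $\kappa$ is the positive integer
$$\kappa=\binom{d+n-2}{d}-2(n-1)\ \text{ if } d\ge3,\qquad \kappa=\binom{n-2}{2}\ \text{ if } d=2.$$

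\textup{(b)} $U_{d,n}$ is rationally a wedge of spheres if and only if $n\ge3$ and $(d,n)\ne(2,3)$. In all other cases $\widetilde H^*(U_{d,n};\QQ)$ has a nonzero cup product.
\end{thm}

The spheres can be counted. In variables $u,t,\alpha,\beta$, put
$$q=\alpha\beta,\qquad \br r=\frac{\alpha^r-\beta^r}{\alpha-\beta},\qquad \Delta=1-utq\br{n-1},\qquad \Psi=\sum_{e\ge2}t^eq^{m_e+1-c_e}\br{c_e}.$$
Define integers $\ell^{s,d}_{i,j}$, equal to zero for $i<0$, by
\begin{equation}\label{Phi}
\Phi:=\frac{(1+ut\alpha^n)(1+ut\beta^n)}{\Delta-u(\Delta+ut\br n)\Psi}
=\prod_{s,d\ge1}\ \prod_{i,j\ge0}\big(1-(-u)^st^d\alpha^i\beta^j\big)^{(-1)^{s+1}\ell^{s,d}_{i,j}},
\end{equation}
and let
$$B_{d,n}(z):=\sum_{s\ge1}\ \sum_{0\le i\le j}\big(\ell^{s,d}_{i,j}-\ell^{s,d}_{i-1,j+1}\big)\big(z^{2(m_d-j)-s+1}+z^{2(m_d-i)-s+2}\big).$$

\begin{thm}\label{groups}
Let $n\ge3$ and $(d,n)\neq(2,3)$. Then $B_{d,n}$ is the Poincar\'e polynomial of $U_{d,n}$. Under the Whitehead product, $\bigoplus_{k\ge2}\pi_{k+1}(\ird)\otimes\QQ$ is a free graded Lie algebra, and the ranks $\rho_k$ of the groups $\pi_{k+1}(\ird)$ are given by
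$$\prod_{k\ge2}\big(1-(-z)^k\big)^{(-1)^{k+1}\rho_k}=\frac{z}{1+z-B_{d,n}(z)}.$$
\end{thm}

The same methods give a dichotomy that includes $n=2$.

\begin{cor}\label{growth}
$\ird$ has finitely many nonzero rational homotopy groups exactly when $(d,n)$ is $(2,2)$, $(3,2)$ or $(2,3)$. In the last two cases it is rationally $\CC P^1\times S^5$ and $\CC P^2\times S^9$, respectively. In all other cases $\sum_{i\le k}\operatorname{rank}\pi_i(\ird)$ grows exponentially in $k$.
\end{cor}

In Section \ref{sec:per} we turn to integral homotopy groups. For every $n\ge2$ and $d\ge4$ we identify them with those of an explicit Thom spectrum, through a range that is asymptotically twice the range in (\ref{chen}) as $d\to\infty$. It follows that $\pi_{2c_d-1+j}(\ird)$ is eventually periodic in $d$, and also in $n$, but need not stabilize (Theorem \ref{periodic}).

\begin{rmk}[\textbf{What is left open}]
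For $n=2$ and $d\ge4$, Theorem \ref{type}(b) rules out a wedge of spheres, and we do not compute all rational homotopy groups. We also do not decide whether $U_{3,3}$ is a suspension before rationalization.
\end{rmk}

\begin{rmk}[\textbf{Related works}]
Asvin G and O'Desky \cite{GO} computed the class of $\ird$ in the Grothendieck ring of varieties. We know of no earlier work on its unstable homotopy groups.

The flattening argument in Lemma \ref{flat} is a classical trick of Klee \cite{Kl}. The value of $\kappa$ comes from results on strength due to Bik--Oneto \cite{BO} and Ballico--Bik--Oneto--Ventura \cite{BBOV}. The resolution in Proposition \ref{model} is a sheaf version of the Harrison complex, and takes the place of Chen's stratification by factorization type. The idea of applying homological algebra to a commutative monoid of spaces appears in Arone--Brantner \cite{AB} and Randal-Williams \cite{RW}; see Das--Howe \cite{DH} for related resolutions.
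\end{rmk}

\section{From strength to homotopy}

This section motivates the proofs. A form has \emph{strength at most two} if it is a sum of two reducible forms. If $F$ has greater strength, then no line parallel to $F$ contains two reducible forms. The reducible locus can then be flattened into a hyperplane, which makes its complement a suspension.

For forms in $n+1\ge5$ variables any smooth $F$ will do, since $g_1h_1+g_2h_2$ is singular where the four factors vanish. For $n=3$ and $d\ge4$, the Noether--Lefschetz theorem provides $F$. There is no such $F$ for plane curves, quadric surfaces or cubic surfaces, since these contain linear subspaces of codimension two in $\PP^n$. This explains the cases in Theorem \ref{type}(a).

To count the spheres we need the homology of $U_{d,n}$. The Betti numbers of $\ird$ do not suffice for this: the Gysin sequence also requires the action of the hyperplane class $h$. Most of our work goes into finding the Jordan blocks of $h$.

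\section{Preliminary lemmas}

Let $V_d$ be the space of forms of degree $d$ in $n+1$ variables, so that $\dim\PP(V_d)=m_d$. Let $Z_d\subset V_d$ consist of the reducible forms and $0$. Homogenization identifies $U_{d,n}$ with $V_d\setminus Z_d$.

We have $m_1=n$, and the differences $m_d-m_{d-1}=c_d+n$ increase strictly. Hence
\begin{gather}
\max\{m_{a_1}+\dots+m_{a_k}: a_i\ge1,\ \textstyle\sum a_i=d\}=m_{d-k+1}+(k-1)n,\label{conv}\\
m_a+m_b\le m_2+m_{a+b-2}\qquad(a,b\ge2).\label{conv2}
\end{gather}
The multiplication maps $\PP(V_a)\times\PP(V_b)\to\PP(V_{a+b})$ are finite. So $Z_d$ is a closed algebraic cone of codimension $c_d$, and $U_{d,n}$ is $(2c_d-2)$-connected by general position.

\subsection{Strings}
In this section and in Section \ref{sec:groups}, linear algebra is over $\RR$. An \emph{$h$-module} is a finite-dimensional vector space, graded by a \emph{level} $j\ge0$, with an operator $h$ that raises the level by one. The operator acts on tensor products by the Leibniz rule. Every $h$-module is a direct sum of \emph{strings} $[i,j]$, that is, Jordan blocks occupying levels $i,\dots,j$.

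The string $[i,j]$ underlies the representation $\det^i\otimes\Sym^{j-i}$ of $\mathrm{GL}_2$. Here the level is the first torus weight and $h$ is the raising operator. Thus each $h$-module underlies a polynomial representation, unique up to isomorphism, and is determined by its character $\ch$, where
$$\ch[i,j]=q^i\br{j-i+1}.$$
Characters of tensor, symmetric and exterior powers are computed as usual. In particular,
\begin{equation}\label{CG}
[0,a]\otimes[0,b]\cong\bigoplus_{r=0}^{\min(a,b)}[r,a+b-r].
\end{equation}
We use the same notation for the dual spaces, on which the transpose $\partial$ of $h$ lowers the level. The basic example is $P_a:=\RR[x]_{\le a}=[0,a]$, with $\partial=d/dx$.

Our spaces carry two further gradings: the \emph{length} $s$, which governs signs, and the \emph{weight} $d$. Characters record these by $u^st^d$, and duals $(-)^\vee$ are taken degreewise. The level and $\partial$ will always come from the action of the substitutions $x\mapsto\lambda x+\mu$, so natural isomorphisms preserve them.

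\subsection{A model for the action of the hyperplane class}
Consider the algebra
$$R:=\bigoplus_{d\ge0}P_{m_d}\,t^d\subset\RR[x,t],$$
in which $t$ has weight one. Below, $\Sym L$ is the free graded-commutative algebra on $L$, and $\mathcal U$ denotes an enveloping algebra.

\begin{prop}\label{model}
There are $h$-modules $L^s_d$, with sum $L$, such that
\begin{enumerate}
\item $\Sym L\cong\Ext_R(\RR,\RR)$, compatibly with $h$ and all gradings;
\item $H^*_c(\ird;\RR)\cong\bigoplus_sL^s_d$ for $d\ge2$. Here $h$ corresponds to the hyperplane class, and level $j$ of $L^s_d$ lies in degree $2j+s-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be a connected commutative algebra, graded by weight, with finite-dimensional pieces. Its cobar complex is the tensor algebra on $A_+^\vee$, placed in length one, with the derivation $\delta$ dual to multiplication. By commutativity, $\delta$ preserves the free graded Lie algebra $\mathbb L(A)$ on $A_+^\vee$. Homology commutes with $\mathcal U$ \cite[Theorem 21.7]{FHT}, so the Poincar\'e--Birkhoff--Witt theorem gives a natural isomorphism
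\begin{equation}\label{PBW}
\Ext_A(\RR,\RR)\cong\Sym H(\mathbb L(A)).
\end{equation}
Taking $L=H(\mathbb L(R))$ gives (1).

The length $s$ part of $\mathbb L(A)$ is the image of the sign-twisted Dynkin idempotent $\epsilon_s\in\QQ[S_s]$, so $(1-\epsilon_{s+1})\delta\epsilon_s=0$. This holds as a formal linear identity among surjections $\{1,\dots,s+1\}\to\{1,\dots,s\}$, as one sees from the multilinear part when $A$ is a polynomial ring. It therefore applies to any contravariant functor evaluated on the manifolds
$$Y^s:=\coprod_{a_1+\dots+a_s=d,\ a_i\ge1}\PP(V_{a_1})\times\dots\times\PP(V_{a_s}),$$
with $\delta$ the alternating sum of the pullbacks along multiplications of adjacent factors. Let $\mu_s:Y^s\to\PP(V_d)$ be the product map. We obtain a complex of sheaves
\begin{equation}\label{res}
\RR=\epsilon_1\mu_{1*}\RR\longrightarrow\epsilon_2\mu_{2*}\RR\longrightarrow\cdots\longrightarrow\epsilon_d\mu_{d*}\RR.
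\end{equation}
By unique factorization, its stalk at $f=\prod f_i^{e_i}$ is the part of multidegree $(e_i)$ of $\mathbb L(A)$, where $A$ is the polynomial ring on symbols for the distinct irreducible factors $f_i$. Now $\Ext_A(\RR,\RR)$ is the exterior algebra on $\Ext^1_A$, so (\ref{PBW}) gives $H(\mathbb L(A))=\Ext^1_A$. The stalk is thus acyclic if $f$ is reducible, and is $\RR$ in length one otherwise. Hence (\ref{res}) resolves the extension by zero of the constant sheaf on $\ird$.

Since the $\mu_s$ are finite, $H_c^*(\ird;\RR)$ is computed by the double complex $\epsilon_s\mathcal A^*(Y^s)$ of smooth forms. The hyperplane class acts by the pullbacks of a K\"ahler form $\omega$ on $\PP(V_d)$. For compact K\"ahler manifolds, the maps
$$\mathcal A^*\longleftarrow\ker d^c\longrightarrow\ker d^c/\operatorname{im}d^c$$
are quasi-isomorphisms of algebras, natural for holomorphic maps, and the last algebra has zero differential \cite[\S6]{DGMS}. They commute with multiplication by $\omega$. So we may replace $\mathcal A^*(Y^s)$ by $H^*(Y^s)$ without changing the $\RR[h]$-module.

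Finally, identify $H^*(\PP(V_a))$ with $R_a^\vee$ by making the basis $h^j$ dual to the basis $x^jt^a/j!$. The pullback $h^j\mapsto(h_1+h_2)^j$ is then dual to multiplication in $R$, and $h$ is dual to $\partial$. So $\epsilon_sH^*(Y^s)$ is the weight $d$ part of $\mathbb L(R)$, which proves (2).
\end{proof}

\begin{lemma}\label{gysin}
$H^*(U_{d,n};\RR)$ has a basis with two elements for each string $[i,j]$ of each $L^s_d$. Their degrees are $2(m_d-j)-s+1$ and $2(m_d-i)-s+2$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, the string gives a Jordan block of $h$ on $H^*(\ird;\RR)$ running from degree $2(m_d-j)-s+1$ to degree $2(m_d-i)-s+1$. The Gysin sequence gives $H^k(U_{d,n})\cong(\operatorname{coker}h)^k\oplus(\ker h)^{k-1}$.
\end{proof}

\subsection{Koszul duality}
We use the following standard facts \cite[Chapters 1, 2 and 4]{PP}. A commutative algebra $A=\bigoplus A^k$ with a quadratic Gr\"obner basis is Koszul. If $A$ is Koszul, then $\Ext_A(\RR,\RR)$ is the algebra $A^!$ with generators $(A^1)^\vee$ and relations $(A^2)^\vee$, and the Hilbert series satisfy $H_{A^!}(u)H_A(-u)=1$. If moreover $M=\bigoplus_{k\ge0}M^k$ has a linear free resolution, then $\Ext_A(M,\RR)$ is the $A^!$-module with generators $(M^0)^\vee$ and relations $(M^1)^\vee$.

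Let $\fm=R_+$ and $G=\bigoplus_k G^k$, where $G^k=\fm^k/\fm^{k+1}$. Put
$$M(a):=\bigoplus_{k\ge0}P_{a+nk},\qquad C:=M(0),\qquad b_e:=m_{e-1}+n+1=m_e+1-c_e.$$
Then $C$ is the coordinate ring of the rational normal curve of degree $n$, and $M(a)$ is a $C$-module. By (\ref{conv}), the weight $d$ part of $\fm^k$ is $P_{m_{d-k+1}+(k-1)n}$ for $1\le k\le d$. Therefore
$$G=C\oplus F,\qquad F=\bigoplus_{e\ge2}F_e,\qquad F_e=M(m_e)/M(b_e-1).$$
The $C$-module $F_e$ is generated by its part $W_e:=F_e^1=[b_e,m_e]$ in $G^1$, which has weight $e$. On $F_e$ the weight exceeds the $\fm$-adic degree by $e-1$, so $F_aF_b\subset F_{a+b-1}$. Write $W=\bigoplus W_e$.

\begin{lemma}\label{koszul}
$G$ is Koszul, and $\Ext_R(\RR,\RR)\cong G^!$ compatibly with $h$ and all gradings.
\end{lemma}

\begin{proof}
$G$ is generated by the elements $y_i=x^it$ for $0\le i\le n$ and $w=x^jt^e$ for $b_e\le j\le m_e$. The distinct monomials $y_i^ay_{i+1}^b$ and $wy_n^k$ form a basis. They are exactly the monomials divisible by none of
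$$y_iy_j\ \ (|i-j|\ge2),\qquad wy_i\ \ (i<n),\qquad ww'.$$
Give $y_i$ the cost $(n-i)^2$ and each $w$ the cost $1$, and add costs over factors. Each displayed monomial equals, in $G$, either zero or a quadratic basis monomial of smaller cost. These equalities are thus a Gr\"obner basis for any term order that compares degree first and cost second. So $G$ is Koszul. (To work with finitely many variables in weights $\le D$, apply this argument to $G/\bigoplus_{e>D}F_e$.)

Filter the bar complex of $R$ by powers of $\fm$. The filtration is finite in each weight. The first page of the spectral sequence is $\operatorname{Tor}^G(\RR,\RR)$, whose part of homological degree $s$ lies in filtration exactly $s$. Later differentials lower the homological degree and raise the filtration, so they vanish. Each $\operatorname{Tor}^R_s$ has only one nonzero filtration quotient, so it is naturally isomorphic to $\operatorname{Tor}^G_s$.
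\end{proof}

Put $X_e^s:=\Ext_C^{s-1}(F_e,\RR)$, placed in length $s$, and let $X$ be the sum of these spaces. Put $D:=\Ext_C(M(n-1),\RR)$.

\begin{lemma}\label{curve}
The $C$-modules $\RR$, $M(n-1)$ and $F_e$ have linear free resolutions, and
$$\ch C^!=\frac{(1+ut\alpha^n)(1+ut\beta^n)}{\Delta},\qquad \ch X_e=ut^eq^{b_e}\br{c_e}\Big(1+\frac{ut\br n}{\Delta}\Big).$$
The kernel of $W_e\otimes P_n\to F_e^2$ is isomorphic to $W_e\otimes P_{n-1}$. Up to a shift of length and weight, $X^{\ge2}\cong W^\vee\otimes D$ as $C^!$-modules. Both isomorphisms respect levels and operators.
\end{lemma}

\begin{proof}
A polynomial in two variables vanishes on the diagonal exactly when it is divisible by their difference. So multiplication by $x\otimes1-1\otimes x$ gives exact sequences of $C$-modules
\begin{equation}\label{syz}
0\longrightarrow P_{a-1}\otimes M(n-1)\longrightarrow P_a\otimes C\longrightarrow M(a)\longrightarrow0.
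\end{equation}
The first map commutes with $\partial$, and raises both level and weight by one. Iterating the case $a=n-1$ gives a linear resolution of $M(n-1)$, and $\ch D=\br n/\Delta$. Since $C_+$ is a shift of $M(n)$, the case $a=n$ gives a linear resolution of $\RR$, and
$$\ch C^!=1+ut\br{n+1}+u^2t^2q\br n^2/\Delta.$$
This simplifies as stated, because $\br{n+1}-q\br{n-1}=\alpha^n+\beta^n$ and $\br n^2-\br{n+1}\br{n-1}=q^{n-1}$.

Now divide (\ref{syz}) for $a=m_e$ by (\ref{syz}) for $a=b_e-1$. Raising the levels of $P_{m_e-1}/P_{b_e-2}$ by one gives the string $W_e$. We obtain an exact sequence preserving levels,
$$0\longrightarrow W_e\otimes M(n-1)\longrightarrow W_e\otimes C\longrightarrow F_e\longrightarrow0,$$
and the remaining claims follow from it.
\end{proof}

Since $G$ and $C$ are commutative, the relations of $G^!$ and $C^!$ are sums of graded commutators. So $G^!=\mathcal U\fg$ and $C^!=\mathcal U\fc$ for the graded Lie algebras with the same presentations. The operator $h$ acts on them by derivations.

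\begin{prop}\label{structure}
We have $L^s_d\cong\fg^s_d$ as $h$-modules. Moreover $\fg=\fc\ltimes\fk$, where $\fk$ is the ideal generated by $W^\vee$, and $\fk/[\fk,\fk]\cong X$ compatibly with $C^!$ and $h$.
\end{prop}

\begin{proof}
Proposition \ref{model} and Lemma \ref{koszul} give $\ch\Sym L=\ch\Sym\fg$. By induction on weight, $\ch L=\ch\fg$.

As $F$ is an ideal, the relations $(C^2)^\vee$ of $\fg$ involve only $P_n^\vee$. As $C$ is a subalgebra, the relations $(F^2)^\vee$ lie in $[P_n^\vee,W^\vee]+[W^\vee,W^\vee]$. This gives the semidirect product. It also presents $\fk/[\fk,\fk]$ as the $C^!$-module with generators $W^\vee$ and relations $(F^2)^\vee\subset P_n^\vee\otimes W^\vee$. This module is $X$, since $F$ has a linear resolution.
\end{proof}

We record some special cases. Clearly $L^1_d\cong W_d^\vee$ for $d\ge2$. Next, $L^2_2\cong\fc^2$ is dual to the kernel of $\Sym^2P_n\to P_{2n}$, so
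\begin{equation}\label{c2}
L^2_2\cong\bigoplus_{1\le r\le n/2}[2r,2n-2r].
\end{equation}
Dividing $\ch C^!$ by $\ch\Sym\fc^1=\prod_{i=0}^n(1+ut\alpha^i\beta^{n-i})$ gives
\begin{equation}\label{csmall}
\ch\Sym\fc^{\ge2}=\begin{cases}\big(1-u^2t^2q^2\big)^{-1}&n=2,\\[2pt] \big(1-u^2t^2q^2\br3-u^3t^3q^4\br2\big)^{-1}&n=3.\end{cases}
\end{equation}

\section{Proof of Theorem \ref{type}}

\begin{lemma}\label{flat}
Let $Z$ be a closed algebraic cone in a complex vector space $V$. Suppose that $\overline{Z+Z}$ has codimension $\kappa$, with $0<\kappa<\operatorname{codim}Z$. Then $V\setminus Z\simeq\Sigma^{2\kappa}Y$ for a connected finite complex $Y$.
\end{lemma}

\begin{proof}
A general linear subspace $K$ of dimension $\kappa$ meets the cone $\overline{Z+Z}$ only in $0$. Write $V=V'\times K$, with projection $p$ to $V'$. The map $p|_Z$ is injective, because $Z-Z=Z+Z$. It is proper, because $Z$ is a closed cone and $Z\cap K=0$. Hence $Z$ is the graph of a continuous map $p(Z)\to K$, where $p(Z)$ is a closed subvariety of $V'$ of positive codimension.

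Extend this map to $\phi:V'\to K$ by Tietze's theorem. The homeomorphism $(v,k)\mapsto(v,k-\phi(v))$ carries $Z$ to $p(Z)\times0$. Put $Y=V'\setminus p(Z)$, a connected variety. Then $V\setminus Z$ is homeomorphic to the union of the open sets $Y\times K$ and $V'\times(K\setminus0)$, which meet in $Y\times(K\setminus0)$. It is therefore the homotopy pushout of the projections $Y\leftarrow Y\times S^{2\kappa-1}\to S^{2\kappa-1}$. This is the join $Y*S^{2\kappa-1}\simeq\Sigma^{2\kappa}Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}(a)]
For $d=2$, the set $Z_2+Z_2$ consists of the quadratic forms of rank at most four, and has codimension $\binom{n-2}2$. For $d\ge3$ we use the following theorem, proved in \cite{BO} for $d\le7$ and $d=9$, and in \cite{BBOV} for $d\ge5$ (see \cite[\S1]{BBOV}). If
$$\binom{n-k+d}{d}>k(n+1-k)\qquad\text{for all }0\le k\le r,$$
then the closure of the set of sums of $r$ reducible forms has codimension $\binom{n-r+d}{d}-r(n+1-r)$. For $r=2$ the hypothesis says that $c_d>0$ and $\kappa>0$, which holds in the stated range. In all cases $\kappa<c_d$, so Lemma \ref{flat} applies to $Z_d$.
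\end{proof}

\begin{proof}[Proof of Theorem \ref{type}(b)]
A simply connected suspension is rationally a wedge of spheres \cite[Theorem 24.5]{FHT}. So only the cases excluded in (a) remain.

\smallskip\noindent\textbf{Step 1.} Let $d=n=3$. Since $[\fk,\fk]$ lies in weights $\ge4$, Proposition \ref{structure} and (\ref{csmall}) give
$$L_3^1=[13,19],\qquad L_3^2=[7,9]\otimes[0,2]=[7,11]\oplus[8,10]\oplus[9,9],\qquad L_3^3=[4,5].$$
By Lemma \ref{gysin}, $\widetilde H^*(U_{3,3};\QQ)$ has one basis element in each of the degrees
\begin{equation}\label{cubic}
13,\ 15,\ 17,\ 19,\ 20,\ 22,\ 24,\ 26,\ 29.
\end{equation}
The minimal Sullivan model thus has just two generators $v_{13},v_{15}$ below degree $17$. Its decomposable elements of degree $\le29$ are the multiples of $v_{13}v_{15}$. Since $H^{28}=0$, no nonzero cohomology class has a decomposable representative. Equivalently, the rational Hurewicz map is onto. Spheres representing a basis of the reduced homology then give a rational equivalence from a wedge of spheres.

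\smallskip\noindent\textbf{Step 2.} Let $n=2$ or $(d,n)=(2,3)$, and write $c=c_d$. We claim that $h^{c-1}\ne0$ on $L^2_d$. If $d=2$, then (\ref{c2}) contains a string of dimension $2n-3$, which equals $c$ for $n=2,3$. If $n=2$ and $d\ge3$, then $L_d^2$ surjects onto $X^2_{d-1}\cong W_{d-1}^\vee\otimes[0,1]$. This contains a string of dimension $c_{d-1}+1=d-1=c$.

Consequently there is a class $\xi\in H^*(\ird;\QQ)$ of odd degree with $h^{c-1}\xi\ne0$. On the other hand $h^c=0$, because the unit generates the block dual to $L_d^1$, which has dimension $c$. Let $p:U_{d,n}\to\ird$ be the projection. By the Gysin sequence there is $\eta\in H^{2c-1}(U_{d,n};\QQ)$ with $p_!\eta=h^{c-1}$. The projection formula gives
$$p_!(\eta\cup p^*\xi)=\pm h^{c-1}\xi\ne0.$$
So $\eta\cup p^*\xi\neq0$, and $U_{d,n}$ is neither a suspension nor rationally a wedge of spheres.
\end{proof}

\section{Proof of Theorem \ref{groups}}\label{sec:groups}

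\subsection{A splitting}
The operator $h$ might send a generator of $\fk$ to a bracket, and so join two strings. We show that this can be avoided when $n\ge3$.

\begin{prop}\label{split}
If $n\ge3$, the projection $\fk\to X$ has a section that commutes with $h$ and preserves all gradings.
\end{prop}

\begin{proof}
In length one the projection is an isomorphism.

\smallskip\noindent\textbf{Step 1: length two.} The dual of $\fk^2\to X^2$ is the inclusion
$$\ker\big(W\otimes P_n\to F^2\big)\ \subset\ \ker\big((W\otimes P_n)\oplus\Sym^2W\to F^2\big),$$
where $\Sym^2W$ is the ordinary symmetric square and the maps are multiplication in $G$. It suffices to lift $\Sym^2W\to F^2$ to a graded map $\lambda:\Sym^2W\to W\otimes P_n$ commuting with $\partial$. Indeed, $(v,v')\mapsto v+\lambda(v')$ is then a retraction of the inclusion.

Let $a,b\ge2$ and $e=a+b-1\ge3$. Since $n\ge3$,
$$m_e-m_{e-1}\ge\binom{n+2}3\ge\binom{n+2}2>m_2.$$
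With (\ref{conv2}) this gives $m_a+m_b\le m_e$. Hence $W_aW_b$ lies in the substring $F_e'=[b_e+n,m_e]$ of $F_e^2=[b_e+n,m_e+n]$.

We have $c_e\ge c_3>n$. So by (\ref{CG}), $W_e\otimes P_n$ has a summand $S\cong[b_e+n,m_e]$. Every nonzero $\partial$-stable subspace of $S$ contains a nonzero vector of level $b_e+n$ killed by $\partial$. By Lemma \ref{curve} the kernel of $W_e\otimes P_n\to F_e^2$ is $W_e\otimes P_{n-1}$, and by (\ref{CG}) its vectors killed by $\partial$ have levels at most $b_e+n-1$. So $S$ meets this kernel trivially, and maps isomorphically onto $F_e'$. Composing multiplication with the inverse isomorphisms defines $\lambda$. We obtain a section $\sigma:X^2\to\fk^2$.

\smallskip\noindent\textbf{Step 2: greater lengths.} View $P_a$ as the space of binary forms of degree $a$. Then $\mathrm{SL}_2$ acts compatibly on $C$ and on $M(n-1)$. The action map $C^!\otimes D^0\to D$ is $\mathrm{SL}_2$-equivariant, and it is onto because $M(n-1)$ has a linear resolution. By complete reducibility it has an equivariant section in each length. There the level is determined by the torus weight, and $h$ is a root operator. So this section is a map of $h$-modules.

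Tensor it with $W^\vee$. By Lemma \ref{curve}, we get a section of the action map $C^!\otimes X^2\to X^{\ge2}$. Now form the composite
$$X^{\ge2}\longrightarrow C^!\otimes X^2\xrightarrow{\ 1\otimes\sigma\ }C^!\otimes\fk^2\longrightarrow\fk,$$
whose last map is the adjoint action of $\mathcal U\fc$. All three maps commute with $h$. The composite is a section because $\fk\to X$ is $C^!$-linear.
\end{proof}

\subsection{The proof of Theorem \ref{groups}}
The image of the section generates $\fk$. It therefore induces a surjection from the tensor algebra $T(X)$ onto $\mathcal U\fk$, and hence a surjection
$$T(X)\otimes C^!\longrightarrow\mathcal U\fk\otimes\mathcal U\fc\cong G^!$$
commuting with $h$. By Lemma \ref{curve}, the source has character $\ch C^!/(1-\ch X)=\Phi$. The Hilbert series of $G$ is
$$H_G(u,t)=\frac{1+(n-1)ut}{(1-ut)^2}+\frac{u\sum_{e\ge2}c_et^e}{1-ut}.$$
Since $G$ is Koszul,
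$$H_{G^!}(u,t)=\frac1{H_G(-u,t)}=\frac{(1+ut)^2}{1-(n-1)ut-u(1+ut)\sum_{e\ge2}c_et^e}=\Phi|_{\alpha=\beta=1}.$$
So the surjection is an isomorphism, and $\ch\Sym L=\Phi$.

By (\ref{Phi}), $\ell^{s,d}_{i,j}$ is now the coefficient of $\alpha^i\beta^j$ in the character of $L_d^s$. For $i\le j$ it counts the strings $[i-r,j+r]$ with $r\ge0$. Hence $[i,j]$ occurs $\ell^{s,d}_{i,j}-\ell^{s,d}_{i-1,j+1}$ times. Lemma \ref{gysin} shows that $B_{d,n}$ is the Poincar\'e polynomial of $U_{d,n}$.

By Theorem \ref{type}(b), the $2$-connected space $U_{d,n}$ is rationally a wedge of spheres. So $\pi_*(\Omega U_{d,n})\otimes\QQ$ is the free graded Lie algebra on the desuspension of $\widetilde H_*(U_{d,n};\QQ)$ \cite[Theorem 24.5]{FHT}. Its enveloping algebra has Hilbert series $\big(1-(B_{d,n}(z)-1)/z\big)^{-1}$. The product formula follows from the Poincar\'e--Birkhoff--Witt theorem. \qed

\subsection{The proof of Corollary \ref{growth}}
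For $(d,n)=(2,2)$, the space of smooth conics is homogeneous under $\mathrm{PGL}_3(\CC)$, so it has finitely many nonzero rational homotopy groups. In every other case $c_d\ge2$, and $\ird$ is simply connected.

For $(d,n)=(3,2)$ the only strings are $L^1_3=[8,9]$ and $L_3^2=[5,6]$. For $(d,n)=(2,3)$ they are $L^1_2=[7,9]$ and $L_2^2=[2,4]$. So the cohomology ring is $\QQ[h]/(h^{c_d})\otimes\Lambda(\xi)$, with $\xi$ of degree $5$ and $9$ respectively. Choosing representatives of $h$ and $\xi$ and a primitive of $h^{c_d}$ gives a quasi-isomorphism from the minimal model of the stated product.

For the other cases, recall the following dichotomy for a simply connected finite complex \cite[\S\S33 and 38]{FHT}. Either the partial sums of its homotopy ranks grow exponentially, or its rational homotopy is finite-dimensional and its rational cohomology satisfies Poincar\'e duality. If $n\ge3$, then $L_d^1$ and $L_d^2$ are nonzero. So $U_{d,n}$ is rationally a wedge of at least three spheres, and its rational homotopy is infinite-dimensional.

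Let $n=2$ and $d\ge4$. By (\ref{csmall}), $\fc$ vanishes in weight $d$. Call $2j+s-3k$ the \emph{excess} of an element of level $j$, length $s$ and weight $k$; it is additive under brackets. Since $2b_e=e^2+e+4$, Lemma \ref{curve} shows that the least excess on $X_e$ is $e^2-2e+3$, and that it is attained in each length $s\ge2$. So all of $\fk$ has excess at least $3$. In weight $d$, the spaces $X_2^{d-1}$ and $X_3^{d-2}$ provide elements of excess $3$ and $6$. By Proposition \ref{model}, if $N$ is the top degree of $H^*(\ird;\QQ)$, then $H^{N-3}\ne0$. But $H^3=0$ by (\ref{chen}). So Poincar\'e duality fails. \qed

\section{A periodicity theorem}\label{sec:per}

Let $\Th(n,\tau)$ be the Thom spectrum of the virtual bundle $\tau(\CC-\mathcal O(1))$ over $\CC P^n$. It has one cell in each dimension $0,2,\dots,2n$.

\begin{thm}\label{periodic}
Let $n\ge2$, $d\ge4$ and $\tau=\binom{d+n-1}{n}+n+1$. Then
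$$\pi_{2c_d-1+j}(\ird)\cong\pi_j\Th(n,\tau)\qquad\text{for }0\le j\le2(c_{d-1}-c_2)-2.$$
For fixed $j$, this group is eventually periodic in $d$ when $n$ is fixed, and in $n$ when $d$ is fixed. It is $\ZZ$ for $j=0$. When $j=1$ lies in the range, it is $\ZZ/2$ for even $\tau$ and $0$ for odd $\tau$.
\end{thm}

\begin{proof}
\textbf{Step 1.} We approximate $Z_d$ by a vector bundle. Let
$$E=\{([l],f)\in\PP(V_1)\times V_d:\ l\text{ divides }f\}.$$
This is the total space of $\mathcal O(-1)^{\oplus(m_{d-1}+1)}$ over $\CC P^n$. The projection $\rho:E\to Z_d$ is proper, and finite away from $0$.

Let $Z'\subset Z_d$ be the closed set of products of two forms of degree $\ge2$. By (\ref{conv2}), both $Z'$ and $\rho^{-1}(Z')$ have dimension at most $r:=m_2+m_{d-2}+1$. As $d\ge4$, every element of $Z_d\setminus Z'$ is a linear form times an irreducible form. So $\rho$ is a homeomorphism over $Z_d\setminus Z'$. The long exact sequences of the closed subsets show that $\rho^*:H^i_c(Z_d;\ZZ)\to H^i_c(E;\ZZ)$ is bijective for $i\ge2r+2$ and surjective for $i=2r+1$.

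\smallskip\noindent\textbf{Step 2.} We dualize. Write $(-)^+$ for one-point compactification and $\mathbb D$ for the Spanier--Whitehead dual. Since $U_{d,n}$ is the complement of $Z_d^+$ in $S^{2m_d+2}$, we obtain a map
\begin{equation}\label{dual}
\Sigma^\infty U_{d,n}\simeq\Sigma^{2m_d+1}\mathbb D(Z_d^+)\longrightarrow\Sigma^{2m_d+1}\mathbb D(E^+).
\end{equation}
Put $c'=m_d+1-r=c_d+c_{d-1}-c_2$. By Step 1, this map is bijective on $H_k$ for $k\le2c'-3$ and surjective for $k=2c'-2$. So it is bijective on $\pi_k$ for $k\le2c'-3$.

For a vector bundle $\zeta$ on a closed manifold $M$, the dual of the Thom space of $\zeta$ is the Thom spectrum of $-\zeta-TM$ \cite{At}. We have $T\CC P^n\oplus\CC\cong\mathcal O(1)^{\oplus(n+1)}$, and $\mathcal O(-1)\cong\mathcal O(1)$ as real bundles. So the target of (\ref{dual}) is
$$\Sigma^{2m_d+3-2\tau}\Th(n,\tau)=\Sigma^{2c_d-1}\Th(n,\tau).$$
By Freudenthal's theorem, $\pi_k(U_{d,n})$ is stable for $k\le4c_d-4$. This covers $k\le2c'-3$, since $c'<2c_d$. The asserted isomorphism follows.

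\smallskip\noindent\textbf{Step 3.} The bound $2(c_{d-1}-c_2)-2$ tends to infinity with $d$, and with $n$. The group $\pi_j\Th(n,\tau)$ is unchanged if $n$ is replaced by $n'=\min(n,j+1)$. The group $J(\CC P^{n'})$ of stable fibre homotopy classes of sphere bundles is finite \cite{At}, so the homotopy type of $\Th(n',\tau)$ is periodic in $\tau$. Now $\tau$ is an integer-valued polynomial in either of $d,n$ when the other is fixed. It is therefore periodic modulo any integer, which gives eventual periodicity.

Finally, the bottom cell gives $\pi_0=\ZZ$. The $2$-cell is attached by the Hopf map exactly when $\mathrm{Sq}^2$ of the Thom class is nonzero, that is, when $\tau$ is odd. This gives $\pi_1$.
\end{proof}

For fixed $n$, Lucas' theorem shows that $\tau$ takes each parity for infinitely many $d$. So $\pi_{2c_d}(\ird)$ does not stabilize as $d\to\infty$.

\section{Appendix: Computations in low degree}

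\noindent\textbf{d=2.} By (\ref{c2}) and Lemma \ref{gysin}, for $n\ge4$ we have
$$U_{2,n}\simeq_\QQ\bigvee_{0\le r\le n/2}S^{n^2-n-1+4r}\ \vee\bigvee_{1\le r\le n/2}S^{n^2+3n-4r}.$$

\noindent\textbf{d=3.} For cubic surfaces ($n=3$), the range in (\ref{chen}) is $i\le12$, and the nine spheres are listed in (\ref{cubic}). For $3\le i\le32$, the group $\pi_i(\mathrm{Irr}_{3,3}(\CC))$ has rank one if $i\in\{13,15,17,19,20,22,24,26,27,32\}$, rank two if $i\in\{29,31\}$, and rank zero otherwise.

\smallskip\noindent\textbf{d=4.} For quartic surfaces ($n=3$), we have $m_4=34$ and
\begin{align*}
L^1_4&=[23,34],\\
L^2_4&=X_3^2\oplus\Sym^2[7,9]=[13,21]\oplus[14,20]\oplus[15,19]\oplus[14,18]\oplus[16,16],\\
L^3_4&=X_2^3=[8,13]\oplus[9,12]^{\oplus2}\oplus[10,11]^{\oplus2},\\
L^4_4&=\fc^4=[5,7].
\end{align*}
So $U_{4,3}$ is a double suspension, and is rationally a wedge of $23$ spheres:
\begin{multline*}
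B_{4,3}(z)=1+z^{23}+z^{25}+z^{27}+z^{29}+z^{31}+z^{35}+z^{36}+z^{38}\\
+3z^{40}+3z^{42}+2z^{44}+2z^{47}+2z^{49}+2z^{51}+z^{56}.
\end{multline*}
Here the compactly supported cohomology of $\mathrm{Irr}_{4,3}(\CC)$ begins in degree $13$. The stable class of degree $11$ proposed in the appendix of \cite{Ch} does not appear: it comes from the symmetric square of a class of odd degree, which vanishes rationally.

\end{document}
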